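# Straggler-Optimal Distributed Matrix Computations with Polynomial Condition Numbers via Feedback Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coded matrix multiplication can tolerate $s$ stragglers among $n$ workers with the least possible storage, but over the reals its decoder may amplify round-off errors severely. Known bounds on the worst case condition number, such as $O(n^{s+5.5})$, are at least exponential once a constant fraction of the workers can straggle. We show that this blow-up is avoidable. For all $k_Ak_B\le n$ we construct a real scheme with storage fractions exactly $1/k_A$ and $1/k_B$ and the optimal threshold $k_Ak_B$, in which every decoding matrix has condition number at most $n^C$. The constant $C$ is absolute and does not depend on $s$. The generator matrices are sparse, and the subpacketization is polynomial in $n$ and $\binom ns$. The construction repairs a random code by a small correction that depends on the set of stragglers. A catalytic branching program computes the correction, and the repaired code supplies the inputs of that program through a feedback loop.

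**Index Terms.** Distributed computing, Straggler, Condition number, MDS array code, Catalytic computation.

## I. Introduction

A computation that is spread over many machines waits for the slowest of them. Coded computation [2] removes this delay by giving the workers redundant tasks. For the product $\mathbf A^T\mathbf B$, polynomial codes [3] let each worker store a $1/k_A$ fraction of $\mathbf A$ and a $1/k_B$ fraction of $\mathbf B$. Any $k=k_Ak_B$ workers then determine the product, and this threshold is optimal.

Over the reals, decoding means solving a linear system, and the number of digits lost is the logarithm of its condition number. Das, Ramamoorthy and Vaswani [1] asked for schemes that combine the optimal threshold, numerical robustness and efficient decoding. Several schemes do so when the number $s$ of stragglers is small (see Table I). To our knowledge, when $s$ is a constant fraction of $n$, every published guarantee at minimum storage allows the loss of $\Omega(n)$ digits.

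In this work we show that a loss of $O(\log n)$ digits is achievable for every $s$, with no extra storage, worker computation or download. The price is a fine partition of one of the two matrices.

**TABLE I.** Schemes with threshold $k=k_Ak_B$ and $s=n-k$ stragglers.

| Codes | Storage exactly $1/k_A,\ 1/k_B$? | Worst case condition number |
|---|---|---|
| Polynomial [3] | Yes | exponential in $k$ [4] |
| Ortho-poly [5] | Yes | $O(n^{2s})$ |
| Rotation embedding [6] | Yes | $O(n^{s+5.5})$ |
| Random Khatri–Rao [7] | Yes | evaluated numerically |
| Convolutional [1] | No, for $s>1$ | computable bound for each code |
| **Proposed** | **Yes** | $n^{O(1)}$ **for all** $s$ |

Section II formulates the problem, and Section III reviews related work and lists the contributions. Section IV states the main theorem and describes the scheme. Section V bounds its condition number, and Section VI concludes. The auxiliary lemmas are proved in the Appendix.

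## II. Problem Formulation

Let $\mathbf A\in\mathbb R^{t\times r}$ and $\mathbf B\in\mathbb R^{t\times w}$. Write $a=k_A$, $b=k_B$, $k=ab\le n$, $s=n-k$ and $[n]=\{1,\dots,n\}$. Transposing the product exchanges the two matrices, so we assume $a\ge b$. Matrix-vector multiplication is the case $b=w=1$.

Split $\mathbf A$ into $aq$ equal block-columns $\mathbf A_\beta$, and $\mathbf B$ into $b$ equal block-columns $\mathbf B_\gamma$. The integer $q$ is the *subpacketization*. A scheme consists of matrices $G_j\in\mathbb R^{q\times aq}$ and vectors $h_j\in\mathbb R^b$ for $j\in[n]$. Worker $j$ stores the $q$ blocks $\sum_\beta G_j(\alpha,\beta)\mathbf A_\beta$ and the block $\sum_\gamma h_j(\gamma)\mathbf B_\gamma$, and it returns the $q$ products. Its storage fractions are exactly $1/a$ and $1/b$.

Fix an entry position within a block product, and let $m(\beta,\gamma)$ be that entry of $\mathbf A_\beta^T\mathbf B_\gamma$. We call $m\in\mathbb R^{aq\times b}$ the *message*. At this position worker $j$ returns $G_jmh_j$. If the workers in $I$ finish, with $|I|=k$, the master inverts the $kq\times kq$ *decoding matrix*

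$$D_I:\ m\mapsto (G_jmh_j)_{j\in I}.$$

Fewer than $k$ workers give too few equations. The quantity of interest is

$$\kappa_{worst}=\max_{|I|=k}\|D_I\|\,\|D_I^{-1}\|.$$

We use the spectral norm for linear maps, and the Euclidean (Frobenius) norm for the vectors and matrices on which they act. A quantity is *polynomial* if it is at most $n^C$ for an absolute constant $C$.

## III. Background, Related Work and Summary of Contributions

### A. Related Work

Polynomial codes decode by real interpolation, which is exponentially ill-conditioned [4]. Fahim and Cadambe [5] used Chebyshev bases and obtained $\kappa_{worst}=O(n^{2s})$. Ramamoorthy and Tang [6] evaluated polynomials at rotation matrices and obtained $O(n^{s+5.5})$. The convolutional codes of [1] introduce a subpacketization parameter and a small storage overhead. Their condition number has a computable bound, but its growth with $n$ is not determined there. A later comparison of these schemes appears in [8].

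Random coefficients alone do not solve the problem. For a Gaussian code with $q=b=1$ and constant rate, Shmalo [9] showed that the least singular value over all decoding matrices is $\binom nk^{-1+o(1)}$. Balan and Wang [10] conjectured that exponential decay is forced for every real $(2k-1)\times k$ matrix; see also [11, Conjecture 20]. Their conjecture concerns $q=1$, and we do not settle it.

Our construction borrows from complexity theory. Berkowitz [12] observed that on inputs of fixed Hamming weight, the negation of a variable is a threshold function of the other variables. Our multiplier is a linear-algebraic relative of this fact. Catalytic computation [13] uses a register whose unknown contents must be restored. Potechin [14] showed that every Boolean function has small amortized branching programs in this model. Lemma 5 combines the line-summation method of Cook and Mertz [15] with the Beneš network [16]. The stability proof is a small-gain argument in the sense of Zames [17]. The other known tools are credited where they are used.

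### B. Summary of Contributions

- We obtain a polynomial $\kappa_{worst}$ at the optimal threshold and minimum storage, for all $n$, $k_A$ and $k_B$. This covers matrix-matrix and matrix-vector multiplication.
- Taking $k_B=1$ gives real $(n,k)$ MDS array codes, of every rate, in which all information sets are polynomially conditioned.
- The generator matrices are sparse, so encoding and decoding cost a polynomial number of operations per matrix entry.
- We introduce a feedback method that turns a code with a small straggler-dependent part into a fixed code.

The exponent $C$ is large and has not been optimized. The subpacketization is exponential when $s$ is a constant fraction of $n$. The result therefore determines what is possible, and it is not meant to replace [1] or [6] on small clusters.

## IV. Feedback Coding for Distributed Matrix Computation

**Theorem 1.** There is an absolute constant $C$ with the following property. For all $n\ge2$ and all $a\ge b\ge1$ with $k=ab\le n$, there is a scheme such that

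1. $D_I$ is invertible whenever $|I|=k$, and $\kappa_{worst}\le n^C$;
2. $q\le n^C\binom nk^6$;
3. every row of every $G_j$ has at most $n^C$ nonzero entries.

Replication handles $k=1$, so assume $k\ge2$, and hence $a\ge2$. For a set $I$ of $k$ finishing workers, put $x_j=1$ if $j\in I$ and $x_j=0$ otherwise.

### A. Simple Illustrative Example

Take $n=3$, $k=2$ and $b=1$. For numbers $y,c,u$, let the three workers hold

$$y-u,\qquad c,\qquad y+c.$$

Suppose that the results of the two finishing workers are zero. If worker 1 finishes, then $y=u$. Otherwise $c=0$ and $y+c=0$, so $y=0$. In both cases $y=x_1u$. Thus a code can multiply a quantity by a bit of the straggler pattern, although the encoder does not know that pattern.

To bound $\|D_I^{-1}\|$, we must show that small results force a small message. In such an argument, multipliers by $x_1,\dots,x_n$ let the encoder act as if it knew $I$. Designing a well-conditioned code for a known $I$ is much easier.

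The difficulty is that a multiplier is itself a code, and it must be well-conditioned too. We build a multiplier in which only a tiny part depends on $I$. Simulating this part takes fewer multiplications than the multiplier provides. The $n$ multipliers can therefore serve one another.

### B. Fixed ingredients

A *symbol* is a row vector in $\mathbb R^b$. A *signal of length $N$* is an $N\times b$ matrix. The message is a signal, and the encoder may form linear combinations of its symbols. Worker $j$ has $q$ *slots*, which hold the symbols of $G_jm$. The *result* of a slot holding $\sigma$ is the number $\sigma h_j$.

If $b=1$, put $h_j=1$. Otherwise choose the $h_j$ by the following lemma, with $\tau=n^{-10}$.

**Lemma 1.** For $b\ge2$ there are unit vectors $h_1,\dots,h_n\in\mathbb R^b$ such that:

- (H1) any $b$ of them are linearly independent;
- (H2) $\operatorname{dist}(h_i,\mathbb Rh_j)\ge\tau$ for $i\ne j$;
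- (H3) for every unit vector $v$, at most $2b-2$ indices satisfy $|\langle h_j,v\rangle|<\tau$.

Some $b$-subsets of these vectors may be badly conditioned. The next lemma lets us avoid them.

**Lemma 2.** Consider a multiset of $Nb$ workers in which each worker occurs at most $\mu$ times, where $N>(b-\frac12)\mu$. It can be split into $N$ groups of size $b$, such that the vectors $h_j$ in each group form a matrix with polynomial inverse norm.

Let $M\ge3$ be an integer, to be fixed in Section IV-E. With an absolute integer constant $C_0$, put

$$\eta=(nM)^{C_0},\qquad g=M\eta,\qquad p=bg,\qquad \rho=4b\eta .$$

We use matrices $\Gamma_0,\dots,\Gamma_n$ of size $(p+2\eta)\times(k+1)g$. Write $\Gamma_j^{p',N}$ for the top-left $p'\times N$ corner of $\Gamma_j$.

Call an index set $J$ *admissible* in either of two cases:

- $J\subseteq[n]$ and $|J|\in\{k-1,k\}$;
- $J=I\cup\{0\}$ with $|I|=k$, where $h_0$ denotes $h_i$ for some $i\in I$.

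For admissible $J$, define a map on signals of length $N$ by

$$T_J(p',N):\ c\mapsto\big(\Gamma_j^{p',N}c\,h_j\big)_{j\in J}.$$

It has $|J|p'$ rows and $bN$ columns.

**Lemma 3.** For a suitable $C_0$ and every $M\ge3$, the matrices $\Gamma_j$ can be chosen with norm $(nM)^{O(1)}$ so that the following holds. For all admissible $J$, and all positive multiples $p'\le p+2\eta$ and $N\le(k+1)g$ of $\eta$ with $|J|p'\ne bN$, the $\min(|J|p',bN)$ singular values of $T_J(p',N)$ lie between $(nM)^{-O(1)}$ and $(nM)^{O(1)}$.

Lemma 3 says nothing about square systems. We reach them by maximum-volume selection, a standard device [18].

**Lemma 4.** Let $T$ have $N_1$ rows and $N_2\le N_1$ columns, and let $T_0$ consist of fewer than $N_2$ of its rows. Suppose that all singular values of $T$ and $T_0$ lie in $[1/K,K]$. Then other rows of $T$ complete $T_0$ to a square matrix with inverse norm at most $3N_1K^3$.

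Our eventual choice of $M$ is polynomial. We use this below to replace $(nM)^{O(1)}$ by "polynomial".

### C. An adaptive multiplier

Fix $i\in[n]$. *Multiplier $i$* has an input signal $u$ of length $g-2\eta$, and the following variables.

| Signal | $c_0$ | $c_1$ | $y$ | $z_1$ | $z_2$ |
|---|---|---|---|---|---|
| Length | $(k-1)g+\eta$ | $kg+\eta$ | $g-2\eta$ | $a\rho-\eta$ | $a\rho+\eta$ |

Write $\xi=(c_0,c_1,y,z_1,z_2)$. Its length is $aq_0$, where $q_0=2p+2\rho$. Form the stacked signals

$$\bar c_0=\begin{bmatrix}c_0\\ y\end{bmatrix},\qquad \bar c_1=\begin{bmatrix}c_1\\ y-u\end{bmatrix}.$$

Each worker has $q_0$ slots: two *main blocks* of $p$ slots each, $\rho$ *type-1* slots and $\rho$ *type-2* slots.

- The main blocks of a worker $j\ne i$ hold $\Gamma_j\bar c_0$ and $\Gamma_j\bar c_1$.
- The main blocks of worker $i$ hold $\Gamma_i\bar c_1$ and $\Gamma_0\bar c_1$.

Here each $\Gamma$ is cut to its first $p$ rows and to the required number of initial columns. The last $\eta$ slots of every main block are called *releasable*.

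A *probe* is a symbol obtained by applying one of the last $2\eta$ rows of some $\Gamma_j$, $j\in[n]$, to $c_0$ or $c_1$. Again only the initial columns are used. Let $\phi_1$ be the stack of all $4n\eta$ probes and $z_1$, and let $\phi_2=z_2$.

A *routing matrix* is a $0/1$ matrix with at most one 1 in each row and at most $b$ in each column. Two routing matrices, which depend on $i$ and $I$, complete the multiplier:

- $F_1(I)\phi_1$ fills the type-1 slots.
- $F_2(I)\phi_2$ fills the type-2 slots and is added to the releasable slots.

Let $R_1$ collect the results of the workers in $I$ on type-1 slots. Let $R_2$ collect their results on all other slots.

**Proposition 1.** There is a polynomial $K\ge1$ such that, for every $i$ and $I$, the routing matrices can be chosen so that for all $\xi$ and $u$,

$$\|(y-x_iu,\ z_2)\|\le K\|R_2\|, \tag{1}$$

$$\|\xi\|\le K\|(R_1,R_2,u)\|. \tag{2}$$

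The right side of (1) contains neither $R_1$ nor $u$. This is what will make the feedback loop stable.

*Proof.* Put $e=x_i$. We treat the blocks that encode $\bar c_e$ and those that encode $\bar c_{1-e}$ in turn.

*The overdetermined blocks.* The blocks of $\bar c_e$ held by $I$ are indexed by $J=I$ if $e=0$, and by $J=I\cup\{0\}$ if $e=1$. In both cases $\bar c_e$ has length $N=|J|g-\eta$. Thus $T_J(p,N)$ has $b\eta$ more rows than columns. Its submatrix $T_J(p-\eta,N)$ has fewer rows than columns, because $|J|>b$.

By Lemmas 3 and 4, we can delete $b\eta$ releasable rows and leave a square matrix with polynomial inverse norm. Call the corresponding slots *released*.

The released slots and the type-2 slots of $I$ number $b\eta+k\rho=b(a\rho+\eta)$. Each worker owns at most $\rho+2\eta$ of them, and

$$(b-\tfrac12)(\rho+2\eta)=b\rho-\eta<a\rho+\eta .$$

Lemma 2 splits them into $a\rho+\eta$ groups. Let $F_2(I)$ send each symbol of $z_2$ to the $b$ slots of one group, and send nothing elsewhere.

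The unreleased slots of these blocks now bound $\|\bar c_e\|$ by a polynomial multiple of $\|R_2\|$. The signal $y-x_iu$ is part of $\bar c_e$. After subtracting the contribution of $\bar c_e$, the results in each group determine one symbol of $z_2$ through a matrix with polynomial inverse norm. This proves (1).

*The underdetermined blocks.* The blocks of $\bar c_{1-e}$ held by $I$ are indexed by $J'=I\setminus\{i\}$. The signal $c_{1-e}$ has length $N'=|J'|g+\eta$. Thus $T_{J'}(p,N')$ has $b\eta$ fewer rows than columns. The matrix $T_{J'}(p+2\eta,N')$ has more rows than columns, because $2|J'|>b$.

By Lemmas 3 and 4, some $b\eta$ of the extra rows complete $T_{J'}(p,N')$ to a square matrix with polynomial inverse norm. Each selected row evaluates a probe of $c_{1-e}$ against some $h_j$ with $j\in I$. Let $F_1(I)$ send that probe to a type-1 slot of worker $j$. This uses at most $2\eta\le\rho$ slots per worker.

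There remain $k\rho-b\eta=b(a\rho-\eta)$ type-1 slots of $I$, at most $\rho$ per worker. Since

$$(b-\tfrac12)\rho=b\rho-2b\eta<a\rho-\eta,$$

Lemma 2 splits them into $a\rho-\eta$ groups. Let $F_1(I)$ send each symbol of $z_1$ to the slots of one group.

We have already bounded $c_e$ and $z_2$, and $\|y\|\le\|y-x_iu\|+\|u\|$. Subtract the contributions of $y$ and $u$ from the blocks of $\bar c_{1-e}$. These blocks and the selected probes then bound $c_{1-e}$. The last groups bound $z_1$. Every loss is polynomial, which proves (2). ∎

### D. Catalytic routing

The routing matrices may be very complicated functions of $I$. Nevertheless, they become cheap per copy when many copies are routed together. Let $\mathbf 1_\ell$ denote the identity matrix of order $\ell$.

**Lemma 5.** There is an integer $\ell\le(2n)^3\binom nk^6$, depending only on $n$ and $k$, with the following property. Let $\Pi(I)$, $|I|=k$, be any family of permutation matrices of order $2^d$, $d\ge1$. Then there are $L=O(n^4d)$, indices $j_1,\dots,j_L\in[n]$, and permutation matrices $P_\nu,Q_\nu$ of order $2^d\ell$, all independent of $I$, such that

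$$\Pi(I)\otimes\mathbf 1_\ell=\Pi_L\cdots\Pi_1,\qquad \Pi_\nu=P_\nu+x_{j_\nu}(Q_\nu-P_\nu).$$

The number $L$ depends only on $n$ and $d$.

Each routing matrix of Section IV-C can be written as $F(I)=E'\,\Pi(I)\,E$, where $\Pi(I)$ is a permutation matrix. The fixed matrix $E$ repeats each input $b$ times and pads with zeros, and the fixed matrix $E'$ keeps the initial rows. Indeed, after repetition the routing is a partial matching. It extends to a permutation if unused inputs go to discarded outputs and unfilled outputs take padding zeros.

There are $O(n\eta)$ inputs and $O(n^2\eta)$ outputs. We may therefore use one common order $2^d=O(n^2\eta)$ for all $2n$ routing families.

### E. Proposed scheme

Take $\ell$ copies of each of the $n$ multipliers. From now on, the signals of a multiplier are stacked over its copies. In particular, its $u$ and $y$ have length $(M-2)\eta\ell$.

We replace each of the $2n$ routings by a *network*, using its factorization from Lemma 5. Let $\lambda\in(0,1)$ be a parameter, to be fixed in Section V. A network has new signals $W_1,\dots,W_L$, each of length $2^d\ell$. Its initial signal and its output are as follows.

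| Network | Initial signal $W_0$ | Output, used in place of $(F(I)\otimes\mathbf 1_\ell)\phi$ |
|---|---|---|
| Type 1 | $\lambda\,(E\otimes\mathbf 1_\ell)\phi_1$ | $\lambda^{-1}(E'\otimes\mathbf 1_\ell)W_L$ |
| Type 2 | $\lambda^{-1}(E\otimes\mathbf 1_\ell)\phi_2$ | $\lambda\,(E'\otimes\mathbf 1_\ell)W_L$ |

Step $\nu$ of a network is allotted its own $2^d\ell$ positions in the signals $u$ and $y$ of multiplier $j_\nu$. On those positions we *define*

$$u=(Q_\nu-P_\nu)W_{\nu-1},\qquad y=W_\nu-P_\nu W_{\nu-1}. \tag{3}$$

On positions that are not allotted, we put $u=0$ and leave $y$ free.

**There are enough positions.** We have $d=O(\log(nM))$, so all networks together request at most

$$2nL\,2^d\ell=O\big(n^7\log(nM)\big)\,\eta\ell$$

positions. Each multiplier offers $(M-2)\eta\ell$. It suffices to take $M=C_1n^8$ with a large absolute integer $C_1$. Then $M$, $\eta$, $q_0$ and $L$ are polynomial.

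**The message.** Let $m$ consist of all the signals $c_0,c_1,z_1,z_2$, the free symbols of $y$, and all the signals $W_1,\dots,W_L$. Definition (3) is not circular, since $W_0$ depends only on $c_0,c_1,z_1,z_2$. Every slot is therefore a fixed linear combination of message symbols, and this defines $G_j$.

Each worker has $q=n\ell q_0$ slots. Each $W_\nu$ replaces equally many symbols of $y$, so $m$ has length $n\ell\cdot aq_0=aq$. We have obtained a scheme in the sense of Section II, and part 2 of Theorem 1 follows.

A slot combines polynomially many symbols of $\xi$, $u$ and $W_L$. Each of those combines polynomially many message symbols. This proves part 3.

### F. Encoding and decoding algorithms

By part 3, encoding takes $n^{O(1)}t(r+w)$ operations. To decode results $R=D_Im$, start from $\hat m=0$ and iterate

$$\hat m\leftarrow\hat m+\|D_I\|^{-2}D_I^T(R-D_I\hat m).$$

Each iteration takes $n^{O(1)}kq$ operations and multiplies the error norm by at most $1-\kappa_{worst}^{-2}$. There are $rw/(kq)$ systems to solve. By part 1, relative accuracy $\epsilon$ costs $n^{O(1)}rw\log(1/\epsilon)$ operations in total. These counts exclude the one-time design of the code, and they do not depend on $q$.

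## V. Numerical Stability Analysis

### A. Upper bounding $\kappa_{worst}$

*Proof of Theorem 1, part 1.* Fix $I$ and a message $m$, and put $R=D_Im$. We now also stack $\xi$, $u$, $z_2$ and $W_\nu$ over all multipliers or networks. Inequalities (1) and (2) remain valid for the stacks, since their squares can be added.

For each step of each network, let $\varepsilon_\nu$ be the value of $y-x_{j_\nu}u$ on its allotted positions. Let $\varepsilon$ be the stack of all these errors. By (3),

$$W_\nu=\Pi_\nu W_{\nu-1}+\varepsilon_\nu$$

in each network. Every $\Pi_\nu$ is a permutation matrix. Hence

$$\|W_\nu\|\le\|W_0\|+\sqrt L\,\|\varepsilon\|, \tag{4}$$

and the stack of the differences $W_L-(\Pi(I)\otimes\mathbf 1_\ell)W_0$ has norm at most $\sqrt L\|\varepsilon\|$.

Let $R_1,R_2$ be the results that the adaptive multipliers would give for the same $\xi$ and $u$. They differ from the actual results only through the network outputs. Since the $h_j$ are unit vectors, the output scalings give

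$$\|R_1\|\le\|R\|+\lambda^{-1}\sqrt L\,\|\varepsilon\|,\qquad \|R_2\|\le\|R\|+\lambda\sqrt L\,\|\varepsilon\|. \tag{5}$$

Choose a polynomial $K'\ge1$ such that $\|(E\otimes\mathbf 1_\ell)\phi_1\|\le K'\|\xi\|$ and $\|(E\otimes\mathbf 1_\ell)\phi_2\|\le K'\|z_2\|$. None of $K$, $K'$ and $L$ depends on $\lambda$ or $I$. Fix

$$\lambda=\frac1{4KK'\sqrt L}.$$

*The errors are small.* The signal $\varepsilon$ is part of the stack of the signals $y-x_iu$. By (1) and (5),

$$\|(\varepsilon,z_2)\|\le K\|R\|+K\lambda\sqrt L\,\|\varepsilon\|\le K\|R\|+\tfrac12\|(\varepsilon,z_2)\|.$$

Therefore

$$\|(\varepsilon,z_2)\|\le2K\|R\|. \tag{6}$$

*The signals are small.* The input scalings give

$$\|W_0\|\le K'\big(\lambda\|\xi\|+\lambda^{-1}\|z_2\|\big). \tag{7}$$

Since $\|Q_\nu-P_\nu\|\le2$, equations (3), (4), (6) and (7) yield

$$\|u\|\le2\sqrt L\big(\|W_0\|+\sqrt L\|\varepsilon\|\big)\le2K'\sqrt L\,\lambda\|\xi\|+n^{O(1)}\|R\|.$$

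By (5) and (6), both $\|R_1\|$ and $\|R_2\|$ are at most $n^{O(1)}\|R\|$. Inequality (2) now gives

$$\|\xi\|\le2KK'\sqrt L\,\lambda\|\xi\|+n^{O(1)}\|R\|=\tfrac12\|\xi\|+n^{O(1)}\|R\|.$$

Thus $\|\xi\|\le n^{O(1)}\|R\|$. By (4), (6) and (7), the same bound holds for $W_1,\dots,W_L$. Hence $\|m\|\le n^{O(1)}\|D_Im\|$. As $D_I$ is square, it is invertible with polynomial inverse norm.

Finally, the slots are obtained from $m$ by a bounded number of sums and compositions of maps of polynomial norm. The factor $\ell$ enters only through permutation matrices and tensor products with $\mathbf 1_\ell$, so it does not affect these norms. Therefore $\|D_I\|$ is polynomial as well. ∎

### B. Lower bounding $\kappa_{worst}$

The following elementary observation shows that polynomial growth cannot be avoided.

**Proposition 2.** If $2\le k<n$, every scheme with threshold $k$ has $\kappa_{worst}\ge k^{1/4}$, whatever its subpacketization.

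*Proof.* Write $\kappa=\kappa_{worst}$, and let $D_1,\dots,D_{k+1}$ be the $q\times kq$ matrices of the first $k+1$ workers. Any $k$ of them form an invertible matrix. Hence $\sum_jV_jD_j=0$ for some invertible $q\times q$ matrices $V_j$.

Choose $i$ with $|\det V_i|$ least, and multiply on the left so that $V_i$ is the identity. Every $V_j$ then has squared Frobenius norm at least $q$, by the arithmetic–geometric mean inequality. So $[V_j]_{j\ne i}$ has spectral norm at least $\sqrt k$. For $I=[k+1]\setminus\{i\}$ and $j\in I$, we obtain

$$\|D_i\|\ge\sqrt k\,\sigma_{\min}(D_I)\ge\sqrt k\,\|D_j\|/\kappa .$$

A $k$-set containing both $i$ and $j$ shows that $\|D_i\|\le\kappa\|D_j\|$. Thus $\kappa^2\ge\sqrt k$. ∎

In particular, at every fixed rate $k/n\in(0,1)$, the best achievable worst case condition number is $n^{\Theta(1)}$.

## VI. Conclusions and Future Work

We have shown that minimum storage, the optimal threshold and polynomial conditioning can be achieved together for any number of stragglers. At a fixed rate, the best schemes lose $\Theta(\log n)$ digits in the worst case. It remains to find the optimal exponent and to decide whether polynomial subpacketization suffices. The conjecture of Balan and Wang predicts that $q=1$ does not.

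## Appendix

### A. Proof of Lemma 1

Here $n\ge4$. Draw the $h_j$ independently and uniformly from the unit sphere. Then (H1) holds almost surely.

For a fixed unit vector $v$, we have $\Pr(|\langle h_j,v\rangle|\le\delta)\le\delta\sqrt b$. Conditioning on $h_j$ and taking $v\perp h_j$ shows that (H2) fails with probability at most $n^2\tau\sqrt b<1/4$.

Take a $\tau$-net of the sphere with at most $(3/\tau)^b$ points. If (H3) fails, some net point has inner product at most $2\tau$ in absolute value with $2b-1$ of the vectors. This has probability at most

$$(3/\tau)^b\,n^{2b-1}\,(2\tau\sqrt b)^{2b-1}\le(72\,n^{9/2}\tau)^{b-1}<1/4.$$

So all three properties hold with positive probability. ∎

### B. Proof of Lemma 2

The case $b=1$ is immediate, so let $b\ge2$. Then $\mu\le N$. List equal workers consecutively and deal them cyclically into $N$ groups. Each group has distinct members, so it is a basis by (H1). Among all splittings, choose one that maximizes the product of the absolute determinants. This product is positive.

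Let $B$ be a group and let $i\in B$. Let $v$ be the dual vector, so that $\langle h_i,v\rangle=1$ and $\langle h_j,v\rangle=0$ for the other $j\in B$. It suffices to prove $\|v\|\le b\tau^{-2}$. Suppose not, and put

$$\mathcal N=\{j:\ |\langle h_j,v\rangle|<\tau\|v\|\}.$$

Then $i\in\mathcal N$, and $|\mathcal N|\le2b-2$ by (H3).

Take a group $B'$ that does not contain $i$, and write $h_i=\sum_{j\in B'}\chi_jh_j$. Exchanging $i\in B$ with $j\in B'$ multiplies the product of absolute determinants by $|\chi_j\langle h_j,v\rangle|$. By maximality this factor is at most 1. Hence $|\chi_j|\le1/(\tau\|v\|)<\tau/b$ for $j\notin\mathcal N$.

It follows that $h_i$ lies at distance less than $\tau$ from the span of the vectors indexed by $B'\cap\mathcal N$. By (H2), $B'$ contains at least two members of $\mathcal N\setminus\{i\}$. At least $N-\mu$ groups do not contain $i$, so

$$2(N-\mu)\le(2b-3)\mu .$$

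This contradicts $N>(b-\frac12)\mu$. ∎

### C. Proof of Lemma 3

We use three known results.

**(F1) Radial isotropic position** [19], [20]. Suppose that every proper nonzero subspace $V\subset\mathbb R^b$ contains fewer than $|J|\dim(V)/b$ members of a list $(h_j)_{j\in J}$ of nonzero vectors. Then there is a positive definite $S$ such that the vectors $f_j=Sh_j/\|Sh_j\|$ satisfy $\sum_{j\in J}f_jf_j^T=(|J|/b)\mathbf 1_b$.

**(F2) Gordon's inequality** [21]. Let $X_{uv},Y_{uv}$ be continuous centered Gaussian processes on a product of compact sets. Suppose that $\mathbb EY_{uv}Y_{u'v'}\ge\mathbb EX_{uv}X_{u'v'}$, with equality whenever $u=u'$. Then, for every $\delta$,

$$\Pr(\min_u\max_vY_{uv}\ge\delta)\ge\Pr(\min_u\max_vX_{uv}\ge\delta).$$

**(F3) Gaussian singular values** [22]. For $N_1\ge N_2$, all singular values of a standard Gaussian $N_1\times N_2$ matrix lie within $\sqrt{N_2}+\delta$ of $\sqrt{N_1}$, except with probability $2\exp(-\delta^2/2)$.

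*Step 1: the scaling is well-conditioned.* Fix an admissible $J$ and put $\theta=|J|/b$. If $b=1$, take $S=1$. Otherwise, by (H1), a subspace of dimension $0<\iota<b$ contains at most $\iota$ members of the list, or $\iota+1$ if $0\in J$. We have $\theta>1$ always, and $\theta>2$ if $0\in J$. So (F1) applies.

Let $\sigma_1\le\dots\le\sigma_b$ be the eigenvalues of $S$. For $\iota\in\{1,2\}$, let $\Lambda_\iota$ project onto the first $\iota$ eigenvectors. Then

$$\sum_{j\in J}\|\Lambda_\iota f_j\|^2=\iota\theta .$$

Each term is at most 1. The terms with $\|\Lambda_\iota f_j\|<1/(2n)$ contribute less than $1/b$ in total, and $\iota\theta$ is a multiple of $1/b$. Hence at least $\lceil\iota\theta\rceil$ indices satisfy $\|\Lambda_\iota f_j\|\ge1/(2n)$. For each of them,

$$\|Sh_j\|=\frac{\|\Lambda_\iota Sh_j\|}{\|\Lambda_\iota f_j\|}\le2n\sigma_\iota .$$

In each of the cases $|J|=k-1,\,k,\,k+1$, these indices represent at least $a\ge2$ distinct workers when $\iota=1$. They represent at least $2a-1\ge2b-1$ distinct workers when $\iota=2$.

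For $\iota=1$, (H2) shows that $S$ has norm at most $6n\sigma_1/\tau$ on the plane spanned by two such vectors. Thus $\sigma_2\le6n\sigma_1/\tau$. For $\iota=2$, apply (H3) to the top eigenvector of $S$ to get $\tau\sigma_b\le2n\sigma_2$. Therefore $\sigma_b/\sigma_1\le12n^2/\tau^2$.

Since $\Gamma_jch_j=\|Sh_j\|\,\Gamma_j(cS^{-1})f_j$, it now suffices to bound the least singular value of

$$\tilde T:\ c\mapsto(\Gamma_j^{p',N}cf_j)_{j\in J}.$$

*Step 2: Gaussian comparison.* Let the $\Gamma_j$ have independent standard Gaussian entries. We use the blockwise form of Gordon's comparison, as in [23]. Let $\zeta_j\in\mathbb R$, $\gamma_j\in\mathbb R^{p'}$ and $\gamma'_j\in\mathbb R^N$ be further independent standard Gaussians. For a unit signal $c$ and a unit vector $v=(v_j)_{j\in J}$, put

$$Y_{cv}=\langle v,\tilde Tc\rangle+\sum_j\zeta_j\|v_j\|\|cf_j\|,$$

$$X_{cv}=\sum_j\Big(\|cf_j\|\langle\gamma_j,v_j\rangle+\|v_j\|\langle\gamma'_j,cf_j\rangle\Big).$$

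The covariance of $Y$ minus the covariance of $X$, at the indices $(c,v)$ and $(c',v')$, equals

$$\sum_j\big(\|v_j\|\|v'_j\|-\langle v_j,v'_j\rangle\big)\big(\|cf_j\|\|c'f_j\|-\langle cf_j,c'f_j\rangle\big).$$

This is nonnegative, and it vanishes if $c=c'$ or $v=v'$. So (F2) applies with either variable in the outer minimum.

Note that $\sum_j\|cf_j\|^2=\theta$. In particular, the last term of $Y$ is at most $\sqrt\theta\max_j|\zeta_j|$ in absolute value. Let $H$ be the $N\times|J|$ matrix with columns $\gamma'_j$.

Suppose that $\theta p'>N$. Given $c$, choose $v_j=\theta^{-1/2}\|cf_j\|\gamma_j/\|\gamma_j\|$. Since $\sum_j\langle\gamma'_j,cf_j\rangle^2\le\|c^TH\|^2\le\|H\|^2$, we get

$$\min_c\max_vX_{cv}\ge\sqrt\theta\min_j\|\gamma_j\|-\|H\|.$$

Suppose that $\theta p'<N$. Write $H=O(H^TH)^{1/2}$, where $O$ has orthonormal columns. Given $v$, let $V$ have rows $\|v_j\|f_j^T$, and choose the unit signal $c=OV$. Then

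$$\sum_j\|v_j\|\langle\gamma'_j,cf_j\rangle=\operatorname{tr}\big(V^T(H^TH)^{1/2}V\big)\ge\sigma_{\min}(H),$$

and hence

$$\min_v\max_cX_{cv}\ge\sigma_{\min}(H)-\sqrt\theta\max_j\|\gamma_j\|.$$

In both cases, (F2) and (F3) show that for $\delta\ge1$,

$$\sigma_{\min}(\tilde T)\ge\big|\sqrt{\theta p'}-\sqrt N\big|-O(\sqrt n\,\delta),$$

except with probability $O(n)\exp(-\delta^2/2)$.

*Step 3: union bound.* There are at most $2^n(nM)^{O(1)}$ choices of $J,h_0,p',N$. Taking $\delta$ to be a large constant times $nM$ makes the total failure probability less than $1/4$.

The number $|J|p'-bN$ is a nonzero multiple of $\eta$, while $\theta p'$ and $N$ are $O(nM\eta)$. Hence

$$\big|\sqrt{\theta p'}-\sqrt N\big|=\Omega\Big(\sqrt{\eta/(n^3M)}\Big).$$

For a sufficiently large $C_0$, this gives $\sigma_{\min}(\tilde T)\ge1$ in all cases. By Markov's inequality, with probability at least $3/4$ the sum of squares of all entries of the $\Gamma_j$ is $(nM)^{O(1)}$. This gives the required upper bounds. ∎

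### D. Proof of Lemma 4

Let the columns of $Z$ be an orthonormal basis of $\ker T_0$. Then $\sigma_{\min}(TZ)\ge1/K$. Choose rows $T_1$ of $T$ so that $T_1Z$ is square and $|\det T_1Z|$ is largest. None of these rows belongs to $T_0$.

By Cramer's rule, every row of $TZ$ is a combination of the rows of $T_1Z$ with coefficients of absolute value at most 1. Hence $\sigma_{\min}(T_1Z)\ge1/(N_1K)$.

Write $v=v_0+v_1$ with $v_1\in\ker T_0$ and $v_0\perp\ker T_0$. Then

$$\|v_0\|\le K\|T_0v\|,\qquad \|v_1\|\le N_1K\big(\|T_1v\|+K\|v_0\|\big).$$

Adding these inequalities proves the claim. ∎

### E. Proof of Lemma 5

Let $\mathbb F_0$ be the field whose order $f$ is a power of two with $n\le f<2n$, and let $\mathbb F$ be its cubic extension. Let $\mu$ be the least positive integer with $f^\mu\ge\binom nk^2$. Then $\mu\le2n$. Put $\ell=|\mathbb F|^\mu$, so that $\ell\le(2n)^3\binom nk^6$.

Choose $v_1,\dots,v_n\in\mathbb F_0^\mu$ so that $\sigma(I)=\sum_jx_jv_j$ is injective on $k$-sets. A random choice works with positive probability, since each pair of sets collides with probability $f^{-\mu}$.

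We view permutation matrices of order $2^d\ell$ as permutations of pairs $(\omega,\pi)\in\{0,1\}^d\times\mathbb F^\mu$. By Beneš's theorem [16], every permutation of $\{0,1\}^d$ is a product of $2d-1$ permutations, each of which changes only one coordinate. These coordinates occur in the fixed order $1,\dots,d,\dots,1$.

It therefore suffices to implement one such stage. A stage adds a bit $\varphi(I,\omega')$ to one coordinate of $\omega$, where $\omega'$ denotes the remaining coordinates. The register $\pi$ must be left unchanged.

For each $\omega'$, interpolation on $\mathbb F_0^\mu$ gives a polynomial $\Phi_{\omega'}$ with $\Phi_{\omega'}(\sigma(I))=\varphi(I,\omega')$ for all $I$. Its total degree is at most $\mu(f-1)\le|\mathbb F|-2$. Fix an additive map $\psi:\mathbb F\to\mathbb F_2$ with $\psi(1)=1$. For each nonzero $\vartheta\in\mathbb F$ in turn, perform these steps:

1. Multiply $\pi$ by $\vartheta$.
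2. For $j=1,\dots,n$, add $x_jv_j$ to $\pi$.
3. Add $\psi(\Phi_{\omega'}(\pi))$ to the chosen coordinate of $\omega$.
4. For $j=1,\dots,n$, subtract $x_jv_j$ from $\pi$.
5. Divide $\pi$ by $\vartheta$.

Each round restores $\pi$. A univariate polynomial of degree at most $|\mathbb F|-2$ sums to zero over $\mathbb F$. In characteristic two, the total bit added is therefore

$$\psi\Big(\sum_{\vartheta\ne0}\Phi_{\omega'}(\sigma(I)+\vartheta\pi)\Big)=\psi\big(\Phi_{\omega'}(\sigma(I))\big)=\varphi(I,\omega').$$

Every operation is a permutation that either is fixed or depends on a single $x_j$. Absorbing the fixed operations into their neighbors leaves $L=2n(f^3-1)(2d-1)=O(n^4d)$ factors of the required form. ∎
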